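\documentclass{article}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{myproof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}
\newcommand{\B}{{\cal B}}

\begin{document}

\title{Reconstructing grids from horizontal and vertical projections\\
is polynomial for gray values and NP-hard beyond parallelotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of filling a grid with elements of a fixed finite
set $S\subset\mathbb Z^d$ so that all rows and columns have prescribed
sums. For $S=\{0,1\}$ it is solved by the theorem of Gale and Ryser.
For three affinely independent vectors it is the 3-color problem, which
D\"urr, Gui\~nez and Matamala proved NP-hard. We show that the problem
is polynomial for every set of integers, whatever its gaps, and that it
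is NP-complete whenever the convex hull of $S$ is not a parallelotope.
The hardness comes from a general criterion, which also completes the
classification of tiling tomography with rectangular tiles. In
particular the open case of a horizontal and a vertical bar, other than
two dominoes, is NP-complete.
\end{abstract}

\section{Introduction}

Discrete tomography aims at recovering a finite structure, such as the
atoms of a crystal, from measurements taken along lines. What a
measurement reveals depends on the instrument. If it records a single
intensity, then every type of atom contributes a number, its \emph{gray
value}. If it records several channels, then every type contributes a
vector. We ask for which contributions a grid can be reconstructed
efficiently from its rows and columns.

Formally, we fix a finite \emph{alphabet} $S\subset\mathbb Z^d$. The
projections of a matrix $M\in S^{m\times n}$ are the vectors
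\begin{align*}
  r_i&=\sum_j M_{ij}, & s_j&=\sum_i M_{ij}.
\end{align*}
In the \textsc{$S$-tomography problem} we receive $r_1,\ldots,r_m$ and
$s_1,\ldots,s_n$, and we have to find a matrix with these projections.
An instance is \emph{feasible} if there is one, and NP-completeness
always refers to deciding feasibility.

The case $S=\{0,1\}$ was solved in 1957 by Gale~\cite{Gale} and
Ryser~\cite{Ryser}, and network flows handle any interval of integers.
When $S$ consists of $k$ affinely independent vectors, a projection
tells how often each vector occurs in the line, and we obtain the
$k$-color problem. It was proved NP-hard for $k\geq7$ by Gardner,
Gritzmann and Prangenberg~\cite{GGP}, for $k\geq 4$ by Chrobak and
D\"urr~\cite{CD}, and finally for $k=3$ by D\"urr, Gui\~nez and
Matamala~\cite{DGM}. We know of no classification beyond these two
families and the alphabets that reduce directly to them. Already for
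$S=\{0,1,3\}$ neither approach applies: a flow does not respect the gap,
and a sum does not tell how often each value occurs.

We show that the hardness of three colors is caused by the shape of the
alphabet, and not by its size.

\begin{theorem}\label{thm:gray}
  For every finite $S\subset\mathbb Z$, the $S$-tomography problem can
  be solved in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:hull}
  For every finite $S\subset\mathbb Z^d$ whose convex hull is not a
  parallelotope, the $S$-tomography problem is NP-complete.
\end{theorem}

Call $S$ a \emph{product} if
$S=\{x_0+t_1e_1+\cdots+t_he_h : t_k\in S_k\}$ for linearly independent
rational vectors $e_k$ and finite sets $S_k\subset\mathbb Z$. The
problem for a product splits into $h$ instances of
Theorem~\ref{thm:gray}. So if $S$ is in convex position, or has at most
four elements, we get a dichotomy: the problem is polynomial when $S$
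is a product, and NP-complete otherwise. We do not classify the
alphabets that have a parallelotope as convex hull without being
products, such as the corners of a square together with its center.

The exponent in Theorem~\ref{thm:gray} depends on $S$ and is large. It
is essential that $S$ be fixed, since the values $0$, $1$ and $m+n$
encode three colors.

Theorem~\ref{thm:hull} contains the main result of~\cite{DGM}, and its
proof does not use that result. It follows from a criterion that
applies to tilings as well, and with which we settle the last case left
open in~\cite{DGM} for rectangular tiles. The definitions and the
earlier work on tilings are given in section~\ref{sec:related}.

\begin{theorem}\label{thm:rect}
  For a fixed nonempty family of rectangular tiles, the tiling
  tomography problem is polynomial if the family consists of a single
  tile, of two tiles of equal height, of two tiles of equal width, or
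  of two tiles $p\times 2q$ and $2p\times q$. For every other family it
  is NP-complete.
\end{theorem}

To treat alphabets and tiles together, we allow rows and columns to see
different things. Let $\B\subset\mathbb Z^d\times\mathbb Z^{d'}$ be a
finite set, whose elements $B=(r(B),s(B))$ we call \emph{blocks}. In
the \textsc{$\B$-tomography problem} we look for $M\in\B^{m\times n}$
with prescribed sums $r_i=\sum_j r(M_{ij})$ and $s_j=\sum_i s(M_{ij})$.
An alphabet $S$ corresponds to $\B=\{(x,x):x\in S\}$.

For \emph{prices} $\alpha\in\mathbb R^d$ and $\beta\in\mathbb R^{d'}$,
let $\B(\alpha,\beta)$ be the set of blocks that maximize
$\alpha\cdot r(B)+\beta\cdot s(B)$. We begin with two simple facts. The
first is complementary slackness. It extends the separation lemma of
Ryser that is used in~\cite{DGM}.

\begin{lemma}\label{lem:price}
  Let $M^0$ be a matrix with projections $r^0,s^0$, and let
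  $\alpha_i,\beta_j$ be prices with $M^0_{ij}\in\B(\alpha_i,\beta_j)$
  for all $i,j$. If an instance $(r,s)$ satisfies
  \begin{equation}\label{eq:price}
    \sum_i\alpha_i\cdot(r_i-r^0_i)+\sum_j\beta_j\cdot(s_j-s^0_j)=0,
  \end{equation}
  then each of its solutions $M$ has $M_{ij}\in\B(\alpha_i,\beta_j)$
  for all $i,j$.
\end{lemma}
\begin{myproof}
  Give cell $(i,j)$ the price
  $\alpha_i\cdot r(M_{ij})+\beta_j\cdot s(M_{ij})$. By
  (\ref{eq:price}) the matrices $M$ and $M^0$ have the same total
  price. Every cell of $M^0$ has the largest possible price, so the
  same holds for $M$.
\end{myproof}

We say that distinct lines through the origin are \emph{independent} if
their direction vectors are linearly independent.

\begin{lemma}\label{lem:box}
  If the distinct lines through the origin that are parallel to edges
  of a polytope $P$ are independent, then $P$ is a parallelotope.
\end{lemma}
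\begin{myproof}
  The edge directions of a polytope span the direction space of its
  affine hull. So we can take these lines as coordinate axes of the
  affine hull of $P$. The same remark applied to a facet shows that it
  is parallel to a coordinate hyperplane. Hence $P$ is a product of
  intervals.
\end{myproof}

\section{The gadget}

Fix a row price $\alpha$. A \emph{switch for $\alpha$} is a set of the
form $\B(\alpha,\beta)$ whose convex hull is a segment with direction
$(e,f)$, where $e\neq0$ and $f\neq0$. The line $\mathbb Re$ is the
\emph{axis} of the switch.

Suppose that the distinct axes of the switches for $\alpha$ are not
independent. Choose a minimal dependent set of axes, and corresponding
switches $E_k=\B(\alpha,\beta_k)$ for $1\leq k\leq t$. Two distinct
lines are independent, so $t\geq3$. Let $B_k$ and $B_k+(e_k,f_k)$ be
the endpoints of $E_k$. By minimality there is, up to a factor, a
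single linear relation
\begin{equation}\label{eq:circuit}
  c_1e_1+\cdots+c_te_t=0,
\end{equation}
and none of its coefficients is zero. Exchanging endpoints where
necessary, we take all $c_k$ to be positive integers. Both endpoints of
$E_k$ have the same price, and hence
\begin{equation}\label{eq:tie}
  \beta_k\cdot f_k=-\alpha\cdot e_k.
\end{equation}

The gadget is a single row, with cells $(k,\ell)$ for $1\leq k\leq t$
and $1\leq\ell\leq c_k$. A \emph{filling} puts into cell $(k,\ell)$ a
block of $E_k$, which we write as $B_k+\theta_{k\ell}(e_k,f_k)$ with
$0\leq\theta_{k\ell}\leq1$. It is \emph{balanced} if it has the same
row projection as the filling $\theta=0$.

\begin{lemma}\label{lem:gadget}
  Every balanced filling has a \emph{level} $\tau\geq0$, such that
  $\sum_\ell\theta_{k\ell}=\tau c_k$ for all $k$. Moreover there is a
  balanced filling $\theta^*$ of level $\tau^*>0$, such that no
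  balanced filling has a level strictly between $0$ and $\tau^*$.
\end{lemma}
\begin{myproof}
  A filling is balanced exactly when
  $\sum_k(\sum_\ell\theta_{k\ell})e_k=0$, and such a relation is a
  multiple of (\ref{eq:circuit}). The filling with all
  $\theta_{k\ell}=1$ is balanced and has level $1$. There are finitely
  many fillings, so we can choose $\theta^*$ with the smallest positive
  level.
\end{myproof}

\section{The reduction}

We reduce from the following problem. It is numerical matching with
target sums, with the targets negated. Hulett, Will and
Woeginger~\cite{HWW} proved that it is NP-complete for distinct
numbers, as it is stated here.

\vspace{.2cm}
\textsc{Distinct Numerical Matching}
\begin{itemize}
\item[] \textbf{Input:} three sets $Z_1,Z_2,Z_3$ of $N$ integers each,
  such that the $3N$ numbers add up to $0$.
\item[] \textbf{Output:} $N$ triples from $Z_1\times Z_2\times Z_3$,
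  each of sum $0$, that use every element of every set exactly once.
\end{itemize}
\vspace{.2cm}

The numbers will serve as prices. This way of hiding a numerical
problem in prescribed sums was used by Deza, Levin, Meesum and
Onn~\cite{DLMO} for degree sequences of hypergraphs.

Let $W$ be the set of all triples $w=(w_1,w_2,w_3)$ in
$Z_1\times Z_2\times Z_3$ of sum $0$. We may assume that it is not
empty. For $3<k\leq t$ we set $Z_k=\{0\}$ and $w_k=0$. Let
$\mu_k=N/|Z_k|$, which is $1$ for $k\leq3$ and $N$ otherwise.

The grid has a row for every $w\in W$, and a column $(k,z,\ell)$ for
every $1\leq k\leq t$, $z\in Z_k$ and $1\leq\ell\leq c_k$. We define a
reference matrix by
\[
  M^0_{w,(k,z,\ell)}=\left\{\begin{array}{ll}
     B_k+(e_k,f_k) &\mbox{if } w_k>z\\
     B_k &\mbox{if } w_k\leq z.
  \end{array}\right.
\]
With $r^0,s^0$ denoting its projections, the instance is
\begin{align*}
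  r_w&=r^0_w, &
  s_{(k,z,\ell)}&=s^0_{(k,z,\ell)}+\mu_k\,\theta^*_{k\ell}\,f_k.
\end{align*}
It has at most $N^2$ rows and $O(N)$ columns, and it is computed in
polynomial time. We call a cell \emph{free} if $w_k=z$. The free cells
of any row form one copy of the gadget, and $M^0$ fills it with
$\theta=0$.

\begin{theorem}\label{thm:criterion}
  If for some $\alpha$ the distinct axes of the switches for $\alpha$
  are not independent, then the $\B$-tomography problem is NP-complete.
\end{theorem}
\begin{myproof}
  The problem is clearly in NP. We show that the instance above is
  feasible if and only if the matching instance has a solution.

  Given a matching, we start from $M^0$ and put the filling $\theta^*$
  into the free cells of the $N$ rows of the matching. The row
  projections do not change, since $\theta^*$ is balanced. Exactly
  $\mu_k$ of these rows have a free cell in column $(k,z,\ell)$, so this
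  column gains $\mu_k\theta^*_{k\ell}f_k$, as required.

  For the converse, let $M$ be a solution. For each row $w$ there is a
  vector $\alpha'_w$ with $\alpha'_w\cdot e_k=w_k/c_k$ for all $k$.
  Indeed (\ref{eq:circuit}) is the only relation among the $e_k$, and
  these values respect it because $\sum_kw_k=0$. Since $f_k\neq0$,
  there are also vectors $\beta'_{kz}$ with
  $\beta'_{kz}\cdot f_k=-z/c_k$. We give row $w$ the price
  $\alpha+\varepsilon\alpha'_w$, and column $(k,z,\ell)$ the price
  $\beta_k+\varepsilon\beta'_{kz}$.

  For small $\varepsilon>0$, the blocks of maximum price in the common
  cell belong to $E_k$. On $E_k$ the price of $B_k+\theta(e_k,f_k)$ is a
  constant plus $\varepsilon\theta(w_k-z)/c_k$. So in a free cell the
  maximum is attained by all of $E_k$, and in any other cell only by
  the entry of $M^0$. By Lemma~\ref{lem:gadget} and (\ref{eq:tie}), the
  left side of (\ref{eq:price}) equals
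  \[
    \sum_{k=1}^t\sum_{z\in Z_k}\mu_k\tau^*c_k
       \Big(-\alpha\cdot e_k-\frac{\varepsilon z}{c_k}\Big)
    =-\tau^*N\,\alpha\cdot\sum_{k=1}^t c_ke_k
     -\varepsilon\tau^*\sum_{k=1}^3\sum_{z\in Z_k}z=0 .
  \]
  By Lemma~\ref{lem:price}, $M$ agrees with $M^0$ outside the free
  cells, and the free cells of row $w$ hold a filling of the gadget. As
  $r_w=r^0_w$, this filling is balanced. Let $\tau_w$ be its level.

  Now fix $k\leq3$ and $z\in Z_k$. We add the projections of the
  columns $(k,z,1),\ldots,(k,z,c_k)$ and subtract those of $M^0$. This
  gives
  \[
    \sum_{w\,:\,w_k=z}\tau_w\,c_kf_k=\tau^*c_kf_k .
  \]
  So these levels add up to $\tau^*$. Each of them is $0$ or at least
  $\tau^*$, hence exactly one is positive. Therefore the rows of
  positive level form a matching.
\end{myproof}

Theorem~\ref{thm:hull} follows. Take $\B=\{(x,x):x\in S\}$ and
$\alpha=0$. Every edge of the convex hull of $S$ is exposed by some
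$\beta$, and gives a switch whose axis is parallel to that edge. If the
hull is not a parallelotope, then by Lemma~\ref{lem:box} these axes are
not independent.

\section{An algorithm for gray values}

In this section we prove Theorem~\ref{thm:gray}. The case $|S|=1$ is
trivial. Otherwise we subtract a constant from all entries, so that
$\{0,g\}\subseteq S\subseteq\{0,1,\ldots,g\}$ for some $g\geq1$. We
order the rows and the columns so that $r$ and $s$ are non-increasing.
By a \emph{line} we now mean a row or a column. Let $L=g\cdot g!$.

The proof has three steps. We relax the projections to congruences and
dominance inequalities, without changing feasibility. Then we show that
the relaxed problem has a solution that is close to a staircase.
Finally we search for such a solution by dynamic programming.

\subsection{Weak solutions}

For two colors one can always move a unit from a heavier line to a
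lighter one, and this gives a well known proof of the Gale--Ryser
theorem~\cite{Krause}. With gaps in the alphabet a single unit cannot
always be moved, but $L$ units can, once the difference is large
enough.

\begin{lemma}\label{lem:exchange}
  Let $u,v\in S^n$ satisfy $\sum_j\max\{u_j-v_j,0\}\geq2L$. Then there
  is a set of positions such that exchanging $u_j$ and $v_j$ at these
  positions moves exactly $L$ from the sum of $u$ to the sum of $v$.
\end{lemma}
\begin{myproof}
  For each $\delta\in\{1,\ldots,g\}$, group the positions with
  $u_j-v_j=\delta$ into as many packets of $g!/\delta$ positions as
  possible. The differences in a packet add up to $g!$. The positive
  differences that are left over add up to less than $g\cdot g!=L$.
  Hence there are at least $g$ packets, and we exchange $g$ of them.
\end{myproof}

A matrix over $S$ with projections $r',s'$ is a \emph{weak solution} if
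all the partial sums
\begin{equation}\label{eq:weak}
  \sum_{i\leq a}(r'_i-r_i)\qquad\mbox{and}\qquad
  \sum_{j\leq b}(s'_j-s_j)
\end{equation}
are nonnegative multiples of $L$, and are zero for $a=m$ and for $b=n$
respectively. We do not require $r'$ and $s'$ to be sorted. Every
solution is a weak solution.

\begin{lemma}\label{lem:weak}
  A weak solution can be turned into a solution in polynomial time.
\end{lemma}
\begin{myproof}
  Suppose that $r'\neq r$. Let $i'$ be the first index with
  $r'_{i'}<r_{i'}$. By (\ref{eq:weak}) there is an $i<i'$ with
  $r'_i>r_i$. Both differences are multiples of $L$, and
  $r_i\geq r_{i'}$, so $r'_i-r'_{i'}\geq2L$. By
  Lemma~\ref{lem:exchange} we can move $L$ from row $i$ to row $i'$
  without changing any column projection.

  This lowers by $L$ the partial sums with $i\leq a<i'$. They were at
  least $L$ by the choice of $i'$, so we still have a weak solution.
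  The partial sums are polynomially bounded, and hence we reach $r'=r$
  after polynomially many steps. Then we treat the columns in the same
  way, which does not affect the row projections.
\end{myproof}

\subsection{The shape of a weak solution}

Let $K=4L$. By the bipartite Ramsey theorem there is a constant
$R\geq K$ such that every $R\times R$ matrix over $S$ has a constant
$K\times K$ submatrix. Here and below, the rows and columns of a
submatrix need not be consecutive. Let $C=(2L+1)R$.

A \emph{sweep} is a sequence of points $(a,b)$ leading from $(-C,n)$ to
$(m,-C)$, in which every step either increases $a$ by one or decreases
$b$ by one. At the point $(a,b)$ each line has one of three statuses.
\begin{center}
\begin{tabular}{l|ccc}
 & \emph{waiting} & \emph{open} & \emph{closed}\\ \hline
row $i$ & $i>a+C$ & $a<i\leq a+C$ & $i\leq a$\\
column $j$ & $j\leq b$ & $b<j\leq b+C$ & $j>b+C$
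\end{tabular}
\end{center}
Every line is first waiting, then open, then closed. At most $2C$ lines
are open at a time, and a step opens at most one line and closes at
most one. A cell is \emph{inner} if its row is closed before its column
is opened. It is \emph{outer} if its column is closed before its row is
opened.

A matrix is \emph{tame} for the sweep if every line contains at most
$C$ inner cells with a value other than $g$, and at most $C$ outer
cells with a value other than $0$.

\begin{lemma}\label{lem:tame}
  A feasible instance has a weak solution that is tame for some sweep.
\end{lemma}
\begin{myproof}
  Choose a weak solution $M$ that minimizes $\sum_{i,j}(i+j)M_{ij}$
  and, subject to this, has the fewest entries outside $\{0,g\}$. It
  has the following two properties.
  \begin{itemize}
  \item[(a)] For rows $i<i'$, fewer than $2L$ columns $j$ have
    $M_{ij}<M_{i'j}$. For columns $j<j'$, fewer than $2L$ rows $i$ have
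    $M_{ij}<M_{ij'}$.
  \item[(b)] Every constant $g\times g$ submatrix has value $0$ or $g$.
  \end{itemize}
  If (a) failed for two rows, then by Lemma~\ref{lem:exchange} we could
  move $L$ from row $i'$ to row $i$. This gives a weak solution with a
  smaller value of $\sum(i+j)M_{ij}$. The case of columns is the same.
  If (b) failed with a value $v$, then we could replace the submatrix
  by a circulant matrix having $v$ entries $g$ and $g-v$ entries $0$ in
  every line. This preserves all projections, and hence
  $\sum(i+j)M_{ij}$, but leaves fewer entries outside $\{0,g\}$.

  Let $F$ be the set of cells $(i,j)$ for which there is a $K\times K$
  submatrix of constant value $g$, with all its rows larger than $i$
  and all its columns larger than $j$. Together with a cell, $F$
  contains all cells above it and to its left. We take the sweep that
  goes straight from $(-C,n)$ to $(0,n)$, follows the staircase
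  boundary of $F$ to $(m,0)$, and goes straight to $(m,-C)$. Its inner
  cells are exactly those of $F$. If $(i,j)$ is outer, then some point
  of the middle part of the sweep has $a<i-C$ and $b<j-C$. So in that
  case $(i-C,j-C)$ is a cell of the grid that is not in $F$.

  We verify that $M$ is tame along a row $i$. The argument for a column
  is symmetric.

  Let $J$ be the set of columns in which row $i$ has an inner cell of
  value less than $g$, and suppose that $J\neq\emptyset$. The cell
  $(i,\max J)$ is in $F$. So there are a set $I$ of $4L$ rows below
  $i$, and a column to the right of $J$ that has the value $g$ in all
  these rows. By (a), every column of $J$ has the value $g$ in more
  than half of the rows of $I$. Hence some row $i'\in I$ has the value
  $g$ in more than half of the columns of $J$. Applying (a) to the rows
  $i<i'$ we get $|J|<4L\leq C$.

  Now let $J$ be the set of columns in which row $i$ has a nonzero
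  outer cell, and suppose that $|J|>C$. Let $j=\min J$. Then
  $(i-C,j-C)$ is a cell outside $F$, and in particular $i>C\geq R$. By
  (a), each of the rows $i-R+1,\ldots,i$ has fewer than $2L$ zeros in
  the columns of $J$. Deleting the columns of these zeros leaves at
  least $C-2LR=R$ columns. So these rows contain an $R\times R$
  submatrix without zeros, with all its columns in $J$. It has a
  constant $K\times K$ submatrix, whose value is $g$ by (b) and
  $K\geq g$. Its rows are larger than $i-C$ and its columns are larger
  than $j-C$. Thus $(i-C,j-C)\in F$, a contradiction.
\end{myproof}

\subsection{The dynamic program}

We describe a nondeterministic procedure that chooses a sweep step by
step. The entry of a cell is written at the moment when the later of
its two lines is opened. Every closed line carries a \emph{debt}, which
is a multiset of at most $C$ elements of $S$. It lists the exceptional
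entries that the line has yet to receive from the waiting lines.

\begin{quote}
\textbf{The algorithm:}
To \emph{open a column}, choose its entries in the open rows. Then
choose at most $C$ distinct closed rows, remove one element from the
debt of each, and write it into the common cell. Write $g$ in all other
closed rows. To \emph{open a row}, do the same with rows and columns
exchanged, and with $0$ in place of $g$.

To \emph{close a line}, choose its debt $\omega$. This fixes its
projection. For a column it is the sum of the entries written so far
plus the sum of $\omega$. For a row it is the same quantity plus
$g(h-|\omega|)$, where $h$ is the number of waiting columns. Reject if
the lines closed so far violate the conditions on (\ref{eq:weak}).

At the end of the sweep, accept if all debts are empty.
\end{quote}

The rows are closed in the order $1,\ldots,m$, so their partial sums can
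be tested as they stand. The columns are closed in the order
$n,\ldots,1$. For them we test the equivalent condition that
$\sum_{j'\geq j}(s_{j'}-s'_{j'})$ is a nonnegative multiple of $L$ for
every $j$, and is zero for $j=1$.

In an accepting run all debts are paid, so the projections computed at
closing time are the true ones. Hence the run writes a weak solution.
Conversely, a weak solution that is tame for some sweep is written by
an accepting run. This run follows the sweep, and takes as debt of a
row its inner entries other than $g$, and as debt of a column its
nonzero outer entries.

The remaining choices and tests do not depend on which closed row, or
which closed column, carries a given debt. So it is enough to remember
\begin{itemize}
\item the current point $(a,b)$,
\item for each open line, the sum of the entries written in it so far,
\item the total projection of the closed rows, and that of the closed
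  columns,
\item for each multiset $\omega$, the number of closed rows and the
  number of closed columns whose current debt is $\omega$.
\end{itemize}
This is a constant number of integers, each of absolute value $O(mn)$.
Thus there are polynomially many states, and each has a bounded number
of successors. A search in the graph of states finds an accepting path
if there is one. Along this path we write the matrix, taking any closed
lines with the required debts whenever some have to be chosen.

By Lemma~\ref{lem:tame} the search succeeds on every feasible instance.
When it succeeds, Lemma~\ref{lem:weak} turns its output into a
solution. This proves Theorem~\ref{thm:gray}.

\section{Related problems}\label{sec:related}

\subsection{Tiling tomography}

A \emph{tile} is a finite connected set of cells. We fix a finite
family $\cal T$ of tiles, in which the same shape may appear under
several names. A \emph{tiling} is a partition of the $m\times n$ grid
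into translated tiles. A translated tile \emph{starts} at the upper left
cell of its bounding box. In the tiling tomography problem~\cite{CCDW}
we are told how many copies of each tile start in each row and in each
column, and we have to find such a tiling.

Chrobak, D\"urr, Gui\~nez, Lozano and Thang~\cite{CDGLT} proved that the
problem is NP-hard for a single cell together with any tile that is not
a bar. Their result does not apply to families without the single cell.

\subsection{Rectangular tiles}

A single rectangle tiles a grid in at most one way. For three or more
rectangles the problem is NP-complete. A proof of this is sketched
in~\cite{DGM}, and we prove a more general statement in
section~\ref{sec:three}.

Consider now two rectangles $p_1\times q_1$ and $p_2\times q_2$. The
number of rows above any tile of a tiling is a multiple of
$\gcd(p_1,p_2)$. So dividing both heights by this number gives an
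equivalent problem, and the same holds for the widths. We may therefore
assume $\gcd(p_1,p_2)=\gcd(q_1,q_2)=1$. Up to renaming the tiles and
transposing the grid, one of the following cases occurs.
\begin{itemize}
\item If $q_1=q_2=1$, then the problem is
  polynomial~\cite[Theorem~2]{DGM}, by an extension of the algorithm
  in~\cite{DGRR}.
\item If the tiles are the dominoes $1\times2$ and $2\times1$, then the
  problem is polynomial, as shown by Thiant~\cite{Thiant}.
\item If $p_1,q_1\geq2$, then the problem is
  NP-hard~\cite[Theorem~3]{DGM}.
\item The tiles are bars $1\times q$ and $p\times 1$ with $p\geq2$ and
  $q\geq3$. This case was left open in~\cite{DGM}, where one author
  conjectured that it is NP-hard and the other two that it is
  polynomial. We prove that it is NP-complete in
  section~\ref{sec:bars}.
\end{itemize}
So Theorem~\ref{thm:rect} follows from Theorems~\ref{thm:bars}
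and~\ref{thm:three} below.

\subsection{A general NP-hardness proof structure}

As in~\cite{CCDW,DGM}, we cut the grid into copies of a fixed
$h\times w$ rectangle. Let $\B$ be the set of pairs $(r,s)$ of row and
column projections of the $\cal T$-tilings of this rectangle. A row
price now assigns a number to each tile and each row where it may
start, and a column price does the same for columns.

\begin{lemma}\label{lem:blocks}
  If the $\B$-tomography problem is NP-complete, then so is the tiling
  tomography problem for $\cal T$.
\end{lemma}
\begin{myproof}
  Take an $m\times n$ instance for $\B$. We may assume that its vectors
  are nonnegative, and vanish at every coordinate where all blocks
  vanish, as otherwise it is infeasible. Concatenating them gives
  projections for the $mh\times nw$ grid. These allow no tile to start
  where it would cross the border between two copies of the rectangle.
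  So a tiling with these projections consists of tilings of the $mn$
  copies, whose blocks solve the instance for $\B$. The converse is
  immediate, and so is membership in NP.
\end{myproof}

In order to apply Theorem~\ref{thm:criterion} we need many switches for
the same $\alpha$. They are supplied by the next lemma.

\begin{lemma}\label{lem:face}
  Let $G$ be the convex hull of $\B(\alpha,\beta)$, and suppose that
  the map $(r,s)\mapsto s$ is injective on the affine hull of $G$. Then
  on every edge of $G$ along which $r$ is not constant, the blocks form
  a switch for $\alpha$.
\end{lemma}
\begin{myproof}
  The edge is the set of points of $G$ that maximize some affine
  function. By injectivity we can take this function to be
  $\gamma\cdot s$. Then $\B(\alpha,\beta+\varepsilon\gamma)$ is the set
  of blocks on the edge, for small $\varepsilon>0$. The direction
  $(e,f)$ of the edge has $e\neq0$ by assumption, and $f\neq0$ by
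  injectivity.
\end{myproof}

\subsection{An NP-hardness proof for two bars}\label{sec:bars}

\begin{theorem}\label{thm:bars}
  For $p\geq2$ and $q\geq3$, the tiling tomography problem is
  NP-complete for the bars $1\times q$ and $p\times1$.
\end{theorem}
\begin{myproof}
  We use the $2p\times(2q+1)$ rectangle. We allow vertical bars to
  start only in the rows $1$, $2$ and $p+1$, and horizontal bars only
  in the columns $1$, $3$ and $q+2$. This is enforced by giving all
  other starts a sufficiently negative price.

  In any column, the set of rows covered by horizontal bars is then one
  of the five sets $\emptyset$, $U$, $D$, $O$ and $U\cup D$, where
  \begin{align*}
    U&=\{1,\ldots,p\}, & D&=\{p+1,\ldots,2p\}, &
    O&=\{1\}\cup\{p+2,\ldots,2p\}.
  \end{align*}
  Since $p\geq2$, the set $O$ meets both $U$ and $D$.

  Let $X$, $Y$ and $Z$ be the sets of rows in which a horizontal bar
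  starts in column $1$, $3$ and $q+2$ respectively. They determine the
  tiling. Looking at the columns $1$, $q+1$ and $2q+1$, we see that each
  of them is one of the five sets. Looking at the columns $3$ and
  $q+2$, we see that $Y$ is disjoint from $X$ and from $Z$. This is
  where we use $q\geq3$.

  We give a horizontal bar the row price $2$ in row $1$, and $-1$ in
  the rows $2$ and $p+1$. We give it the column price $1/p$ in the
  columns $1$ and $q+2$, and $3/p$ in column $3$. All remaining prices
  are zero. The contributions of the three sets are as follows.
  \begin{center}
  \begin{tabular}{l|ccccc}
     & $\emptyset$ & $U$ & $D$ & $O$ & $U\cup D$\\ \hline
    $X$ or $Z$ & 0 & 2 & 0 & 3 & 2\\
    $Y$        & 0 & 4 & 2 & 5 & 6
  \end{tabular}
  \end{center}
  By the disjointness, the largest total price for
  $Y=\emptyset,U,D,O,U\cup D$ is $6,4,6,5,6$ respectively. The value $6$
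  is attained only when $(X,Y,Z)$ is one of
  \[
    (O,\emptyset,O),\qquad (U,D,U),\qquad (\emptyset,U\cup D,\emptyset).
  \]
  All three are tilings, as in every column the horizontal bars cover
  one of the five sets. See figure~\ref{fig:bars}.

  \begin{figure}[htb]
  \begin{center}\tt
  \begin{tabular}{c@{\qquad\qquad}c@{\qquad\qquad}c}
    H H H v H H H & H H H v H H H & v v H H H v v\\
    v v v v v v v & H H H v H H H & v v H H H v v\\
    v v v v v v v & v v H H H v v & v v H H H v v\\
    H H H v H H H & v v H H H v v & v v H H H v v
  \end{tabular}
  \end{center}
  \caption{The tilings of maximum price for $p=2$ and $q=3$. Cells of
  horizontal bars are marked {\tt H}, and cells of vertical bars {\tt v}.}
  \label{fig:bars}
  \end{figure}

  In these three tilings, the numbers of horizontal bars in the rows
  $1$ and $2$ are $(2,0)$, $(2,2)$ and $(1,1)$. The numbers of
  horizontal bars starting in the columns $1$ and $3$ are $(p,0)$,
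  $(p,p)$ and $(0,2p)$. So the three row projections are affinely
  independent, and so are the three column projections. By
  Lemma~\ref{lem:face} the sides of this triangle are switches for the
  same row price. Their axes are three distinct lines in a plane, and we
  conclude by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:blocks}.
\end{myproof}

\subsection{An NP-hardness proof for three families of tiles}
\label{sec:three}

The tiles in the last theorem may have any shape.

\begin{theorem}\label{thm:three}
  If $\cal T$ has three disjoint subfamilies
  ${\cal T}_1,{\cal T}_2,{\cal T}_3$, each of which tiles some
  rectangle, then the tiling tomography problem for $\cal T$ is
  NP-complete.
\end{theorem}
\begin{myproof}
  Other tiles can be excluded by zero projections, so we assume that
  there are none. Taking common multiples of the side lengths, we find
  a rectangle that each ${\cal T}_k$ tiles on its own. Let $\B$ be its
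  set of blocks. Let $A_k$ be the area covered by the tiles of
  ${\cal T}_k$. It can be written as a linear function of $r$, and also
  as a linear function of $s$.

  Choose $\alpha$ with coordinates that are linearly independent over
  $\mathbb Q$. Then Lemma~\ref{lem:face} applies to every $\beta$.
  Otherwise the direction space of $G$ would contain a vector $(e,0)$
  with $e\neq0$. This space is rational, so $e$ could be taken
  rational. But the price is constant on $G$, which gives
  $\alpha\cdot e=0$, a contradiction.

  Let $\beta_k$ be the column price with $\beta_k\cdot s=\Lambda A_k$,
  for a large $\Lambda$. Let $B_k$ be a vertex of the convex hull of
  $\B(\alpha,\beta_k)$. It uses only tiles of ${\cal T}_k$. Now move
  $\beta$ along the segment from $\beta_1$ to $\beta_2$. A block with
  $A_3>0$ loses at least $\Lambda/2$ in column price against the better
  of $B_1$ and $B_2$. So all blocks of $\B(\alpha,\beta)$ have $A_3=0$.

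  Each vertex of the convex hull of $\B$ has maximum price on a closed,
  possibly empty, interval of the segment, and these intervals cover the
  segment. Two vertices that have maximum price for the same $\beta$ are
  joined by edges of the corresponding face. Hence there is a walk from
  $B_1$ to $B_2$ along edges on which $A_3=0$. By Lemma~\ref{lem:face},
  each of its steps either leaves $r$ unchanged or changes it along the
  axis of a switch for $\alpha$. In the same way we get a second walk
  from $B_2$ to $B_3$ with $A_1=0$, and a third one from $B_3$ to $B_1$
  with $A_2=0$.

  We group the changes of $r$ by their axes. The first walk increases
  $A_2$. So there is an axis on which its changes add up to a vector $e$
  with $A_2(e)\neq0$. The total area is constant and $A_3(e)=0$, so
  also $A_1(e)\neq0$. Therefore no step of the second or third walk
  uses this axis, and the three walks together move by $e\neq0$ along
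  it. But they form a closed walk, so the sum over all axes is zero.
  Thus the axes are not independent, and
  Theorem~\ref{thm:criterion} and Lemma~\ref{lem:blocks} apply.
\end{myproof}

\end{document}
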